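\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the partial regularity of a class of supercritical active scalar
equations with singular velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the active scalar equation
\[
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=0,\quad u=\T\theta,\quad x\in\R^d,\ d\ge2,
\]
where $\T$ is a divergence-free Fourier multiplier of order $\alpha\in[0,1[$.
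We establish a general criterion which gives localized nonlocal maximum
principles for suitable weak solutions, even though their velocity may be only
a distribution. From it we deduce that in the supercritical range
$\beta\in]\frac{d}{d+1}(\alpha+1),\alpha+1[$ these solutions are smooth outside
a closed space-time set of Hausdorff dimension at most
$5-\frac{3\beta}{\alpha+1}$ if $d=2$, and at most $\frac{d(\alpha+1)}{\beta}$ if
$d\ge3$. This yields a theorem of Caffarelli--Kohn--Nirenberg type for the
generalized quasi-geostrophic and porous media equations with singular
velocity, and for the three-dimensional porous media equation.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{AS}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=0,\qquad t>0,\ x\in\R^d,\\
u=\T\theta,\qquad \theta(0,x)=\theta_0(x),
\end{cases}
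\end{equation}
with $d\ge2$ and $\Lambda^\beta=(-\Delta)^{\beta/2}$. The velocity is given by
\[
\widehat{\T f}(\xi)=\mathfrak m(\xi)\hat f(\xi),
\]
where $\mathfrak m:\R^d\setminus\{0\}\to\mathbb C^d$ is smooth and homogeneous of
degree $\alpha\in[0,1[$, with $\mathfrak m(-\xi)=\overline{\mathfrak m(\xi)}$ and
$\xi\cdot\mathfrak m(\xi)=0$.

For $d=2$ and $\T=\Lambda^\alpha\mathcal R^\perp$, \eqref{AS} is the generalized
quasi-geostrophic equation \cite{MX1,CCCGW}. For
$\T\theta=-\mathbb P(\Lambda^\alpha\theta\,e_d)$, with $\mathbb P$ the Leray
projector, it is the dissipative porous media equation \cite{CCGO} if
$\alpha=0$, and the dissipative form of the singular porous media equation
\cite{FGSV} if $\alpha>0$.

Put $h:=\alpha+1-\beta$. The set of solutions is preserved by
\[
\theta(t,x)\mapsto\lambda^{-h}\theta(\lambda^\beta t,\lambda x),\qquad\lambda>0.
\]
Relative to the $L^\infty$ bound, the equation is thus subcritical, critical or
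supercritical according as $h<0$, $h=0$ or $h>0$.

Let us review what is known. For the quasi-geostrophic equation ($d=2$,
$\alpha=0$), Resnick \cite{Res} constructed global weak solutions. Global
regularity in the critical case is due to Kiselev, Nazarov and Volberg
\cite{KNV}, who introduced the nonlocal maximum principle, and to Caffarelli and
Vasseur \cite{CV}. In the supercritical case, Constantin and Wu \cite{CW} proved
that H\"older continuity of order larger than $h$ implies smoothness, and
Silvestre \cite{Sil}, Dabkowski \cite{Dab} and Kiselev \cite{Kis} proved
eventual regularity. For singular velocities, Miao and Xue treated the critical
case in \cite{MX2}. In \cite{MX1} they showed, for $\alpha\in]0,1[$ and
$\beta\in]2\alpha,\alpha+1]$, that vanishing viscosity solutions with smooth data
are smooth before a time $T_1$ and after a time $T_2$.

These results leave open whether a supercritical solution has even one regular
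point between $T_1$ and $T_2$. For the Navier--Stokes equations the size of the
singular set is estimated by the theorem of Caffarelli, Kohn and Nirenberg
\cite{CKN}. The closest work on active scalars is that of Colombo and Haffter.
For the quasi-geostrophic equation they introduced suitable weak solutions and
bounded the Hausdorff dimension of the singular set by
$(2+\beta-\beta^2)/\beta^2$ \cite{CH1}; they lowered this bound in \cite{CH2}.
We know of no partial regularity theorem for \eqref{AS} with $\alpha>0$ or with
$d\ge3$. When $\alpha>0$ there is a basic obstacle: a bounded $\theta$ only gives
a velocity of H\"older regularity $-\alpha$, and if $\beta<2\alpha$ the energy
bound does not even make $u$ a function.

Our purpose is to prove partial regularity in these cases. We use the following
class of solutions, where $\langle\cdot,\cdot\rangle$ is the extension of the
$L^2(\R^d)$ product to $H^{-\beta/2}\times H^{\beta/2}$.

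\begin{definition}\label{def suit}
Let $\beta\in]\alpha,\alpha+1[$. Let $\theta:[0,\infty[\to L^2$ be bounded and
weakly continuous, with $\theta\in L^2([0,\infty[;\dot H^{\beta/2})$ and
$\theta\in L^\infty([t_*,\infty[\times\R^d)$ for all $t_*>0$. We call $\theta$ a
suitable weak solution if for every
$\zeta\in C_c^\infty(]0,\infty[\times\R^d)$
\[
\int\big(\langle\theta,\partial_t\zeta\rangle+\langle u,\theta\nabla\zeta\rangle
-\langle\Lambda^\beta\theta,\zeta\rangle\big)\dd t=0,
\]
and if, whenever $\zeta\ge0$ and $\lambda\in\R$,
\begin{equation}\label{ent}
\iint e^{\lambda\theta}\partial_t\zeta\dd x\dd t
+\int\big(\langle u,e^{\lambda\theta}\nabla\zeta\rangle
-\lambda\langle\Lambda^\beta\theta,e^{\lambda\theta}\zeta\rangle\big)\dd t\ge0 .
\end{equation}
A point of $]0,\infty[\times\R^d$ is regular if, near it, $\theta$ and all its
space derivatives are Lipschitz in $(t,x)$. The other points form the singular
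set $\mathcal S$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm1}
Let $d\ge2$, $\alpha\in[0,1[$, $\beta\in]\frac d{d+1}(\alpha+1),\alpha+1[$, and
let $\theta$ be a suitable weak solution of \eqref{AS}. Then
\begin{equation}\label{dimH}
\dim_H\mathcal S\le
\begin{cases}
5-\dfrac{3\beta}{\alpha+1},& d=2,\\[3mm]
\dfrac{d(\alpha+1)}{\beta},& d\ge3.
\end{cases}
\end{equation}
For every $t_*>0$ the set $\mathcal S\cap\{t\ge t_*\}$ is compact, and its upper
box-counting dimension is at most
\begin{equation}\label{dimB}
2d+1-\frac{(d+1)\beta}{\alpha+1}.
\end{equation}
\end{theorem}

The dimensions refer to the Euclidean metric of $\R^{1+d}$, and all these bounds
are less than $d+1$. The assumption on $\beta$ implies $\beta>\alpha$, and then
suitable weak solutions exist for all $L^2$ data (Proposition \ref{prop exist}).
So we obtain

\begin{theorem}\label{thm2}
Let $d,\alpha,\beta$ be as in Theorem \ref{thm1}. For every
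$\theta_0\in L^2(\R^d)$, \eqref{AS} has a global weak solution which satisfies
the energy inequality and is regular on an open subset of full measure of
$]0,\infty[\times\R^d$.
\end{theorem}

The proof rests on the key idea of \cite{MX1}, which originates in \cite{Kis}
for $\alpha=0$. At the points where a modulus of continuity with a jump at the
origin is attained, the dissipation contains an extra nonnegative term, and this
term dominates the divergent part of the velocity. In Section \ref{sec GC} we
give this idea a local form, valid for any kernel. We also use it to show that
suitable weak solutions are viscosity solutions, so that the nonlocal maximum
principle applies to them although they may be discontinuous. The resulting
criterion is used twice: in Section \ref{sec osc} to show that small energy
dissipation reduces the oscillation, and in Section \ref{sec PR} to show that
small oscillation implies regularity.

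\begin{remark}
The following count is only a guide to the exponents. A structure of size $\rho$
and amplitude $A\in[\rho^h,1]$ lives for a time $\rho^\beta$, dissipates the
energy $A^2\rho^d$, and can travel a distance $A\rho^{\beta-\alpha}$. The
space-time volume within its reach, per unit of energy, is
$A^{d-2}\rho^{\beta-dh}$. This explains the condition $\beta>dh$, which is the
lower bound on $\beta$ in Theorem \ref{thm1}. In \eqref{dimH} the worst case is
the scale-invariant amplitude $A=\rho^h$ if $d=2$, but it is $A=1$ if $d\ge3$.
For the 3D porous media equation we get $\dim_H\mathcal S\le3/\beta$ when
$\beta\in]\frac34,1[$.
\end{remark}

\begin{remark}
We do not prove that the bounds are optimal, and we obtain nothing for
$\beta\le\frac d{d+1}(\alpha+1)$. The proof does not distinguish the case
$(d,\alpha)=(2,0)$, so it has not been excluded, but what we put forward as new
are the cases $\alpha>0$ and $d\ge3$.
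\end{remark}

\begin{remark}
Several other tools are borrowed. Cylinders that follow a mollified flow are
used in \cite{CV,CH1}, and integrating over them by incompressibility is a device
of Vasseur \cite{Vas}. Adapting the length of a cylinder to the oscillation is
DiBenedetto's intrinsic scaling \cite{DiB}. The localization of a two-point
inequality and the doubling of the time variable come from the theory of
viscosity solutions \cite{IL,CIL}. The pairing of jumps in the proof of Lemma
\ref{lem diss} is the refined basic coupling of Luo and Wang \cite{LW}.
\end{remark}

\section{Preliminaries}\label{sec pre}

This section collects the notation, some kernel estimates, and the rescaling
used in the rest of the paper.

\smallskip
\noindent$\diamond$ We always assume $\alpha\in[0,1[$ and
$\beta\in]\alpha,\alpha+1[$, so that $h\in]0,1[$. We fix
$\eta\in]0,\frac{1-h}2[$, which is sent to $0$ at the very end, and set
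\[
p:=\alpha+\eta,\qquad q:=\beta-p=1-h-\eta,\qquad \sigma:=1-2\eta .
\]
$\diamond$ $A\lesssim B$ means $A\le CB$. Unless stated otherwise, the constants
$c,C$ depend only on $d,\alpha,\beta,\T,\eta$ and on the exponent $\gamma$ of
Section \ref{sec PR}.\\
$\diamond$ $B_r(x)$ is the open ball and $B_r=B_r(0)$. We fix a radial
$\phi\in C_c^\infty(B_1)$ of integral $1$, and $\phi_r:=r^{-d}\phi(\cdot/r)$.\\
$\diamond$ $\Delta_j,S_j$ are the nonhomogeneous Littlewood--Paley operators, and
$\mathcal C^l:=B^l_{\infty,\infty}$.
\smallskip

Let $k(z)=c_{d,\beta}|z|^{-d-\beta}$ be the kernel of $\Lambda^\beta$. By the
standard description of homogeneous multipliers, there are $c_0\in\R^d$ and a
smooth $K:\R^d\setminus\{0\}\to\R^d$, homogeneous of degree $-d-\alpha$, such
that the operators
\begin{align*}
\T_rf(x)&:=c_0r^{-\alpha}f(x)+\int_{|z|>r}K(z)f(x+z)\dd z,\\
\Lambda^\beta_rf(x)&:=\int_{|z|>r}\big(f(x)-f(x+z)\big)k(z)\dd z
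\end{align*}
are uniformly bounded from $H^{\beta/2}$ to $H^{-\beta/2}$ and converge strongly
to $\T$ and $\Lambda^\beta$ as $r\to0$. If $\alpha>0$ then
$c_0=-\int_{|z|>1}K$, and if $\alpha=0$ then $K$ has mean zero on spheres. In
both cases
\begin{equation}\label{annulus}
\T_rf(x)-\T_{r'}f(x)=\int_{r<|z|<r'}K(z)\big(f(x+z)-f(x)\big)\dd z,\qquad r<r'.
\end{equation}

\begin{lemma}\label{lem tail}
There is $C_0\ge1$ with the following property. Let $f\in L^2\cap L^\infty$ and
$V\in\R$ satisfy $|f(z)-V|\le2(1+|z|)^\sigma$ a.e. Then for $|x|,|y|\le3$ and
$r\in\{\frac12,1\}$, the quantities
\begin{gather*}
c_0V+\int_{|z|>1}K(z)f(x+z)\dd z-(\phi*\T f)(0),\qquad
(\phi_r*\T f)(x)-(\phi*\T f)(0),\\
\int_{|z|>1}\big(f(x+z)-f(y+z)\big)k(z)\dd z
\end{gather*}
are bounded in absolute value by $C_0$.
\end{lemma}

\begin{proof}
We have $(\phi_r*\T f)(x)=\int G_r(z)f(x+z)\dd z$, where $G_r$ is smooth and
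$G_r(z)=K(z)+O(|z|^{-d-1-\alpha})$ at infinity. So each quantity has the form
$c'V+\int gf$ with $|g(z)|\lesssim(1+|z|)^{-d-1}$. Take for a moment $V=1$ and
$f=\chi(\cdot/L)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. For large $L$
we have $\T_1f(x)=\T f(x)$ and $\|\nabla\T f\|_{L^\infty}=O(L^{-1-\alpha})$, so
each quantity tends to $0$ as $L\to\infty$. Hence $c'+\int g=0$. In general the
quantity therefore equals $\int g\,(f-V)$, which is bounded because $\sigma<1$.
\end{proof}

Now fix a suitable weak solution $\theta$, a time $t_*>0$, and $R_0\in]0,1]$ with
$2R_0^\beta<t_*$. We only consider points $z_0=(t_0,x_0)$ with $t_0\ge2t_*$. To a
radius $R\in]0,R_0]$ and an amplitude $A>0$ we attach
\begin{equation}\label{rhotau}
\rho:=\min\Big\{R,\Big(\frac{R^{1-\eta}}A\Big)^{1/q}\Big\},\qquad
\tau:=\delta\rho^\beta,\qquad\text{where }\delta:=\frac1{2C_0},
\end{equation}
and $\bar\rho:=\rho/R=\min\{1,(AR^{-h})^{-1/q}\}$. The field $\phi_R*u$ is
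bounded, continuous, uniformly Lipschitz in $x$ and divergence-free. Let
$X=X_{R,z_0}$ be its integral curve with $X(t_0)=x_0$, and define
\begin{equation}\label{resc}
v(s,x):=A^{-1}\theta\big(t_0+\tau s,\,X(t_0+\tau s)+Rx\big),\qquad s\in[-1,0].
\end{equation}
Then $v$ satisfies the analogue of Definition \ref{def suit} for the equation
\begin{equation}\label{veq}
\partial_sv+a\big(\T v-U(s)\big)\cdot\nabla v+\nu\Lambda^\beta v=0,\qquad
U(s):=(\phi*\T v)(s,0),
\end{equation}
where
\begin{equation}\label{anu}
\nu=\delta\bar\rho^{\,\beta},\qquad a=\nu AR^{-h}\le\delta\bar\rho^{\,p}.
\end{equation}
Here we used that $X$ is $C^1$ and that, by mollification, one may test with any
compactly supported $\zeta$ for which
$\zeta,\partial_t\zeta,\nabla\zeta,\nabla^2\zeta$ are continuous.

Let $v^*$ and $v_*$ be the essential upper and lower limits of $v$ in the
variables $(s,x)\in]-1,0[\times\R^d$. They are upper and lower semicontinuous,
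respectively, and $v_*\le v^*$. By weak continuity in time, for \emph{every} $s$
we have $v_*(s,\cdot)\le v(s,\cdot)\le v^*(s,\cdot)$ a.e. We write
\[
\osc_Bv(s):=\sup_Bv^*(s,\cdot)-\inf_Bv_*(s,\cdot).
\]

\begin{definition}
The point $z_0$ is $(R,A)$-controlled if
\begin{equation}\label{control}
\osc_{B_{1+L}}v(s)\le L^\sigma\qquad\text{for all }L\ge1,\ s\in]-1,0[ .
\end{equation}
\end{definition}

In this case $\osc_{B_5}v(s)\le4$, and Lemma \ref{lem tail} applies to
$f=v(s,\cdot)$, with $V$ any value of $v^*(s,\cdot)$ or $v_*(s,\cdot)$ on $B_3$.

\begin{lemma}\label{lem traj}
Let $z_0$ be $(R,A)$-controlled and $r\in\{\frac12,1\}$. Let $X'$ be an integral
curve of $\phi_{rR}*u$ with $|X'(t_0)-x_0|\le R/2$. Then
$|X'-X|\le|X'(t_0)-x_0|+R/2$ on $[t_0-\tau,t_0]$.
\end{lemma}

\begin{proof}
The curve $Y(s)=R^{-1}(X'-X)(t_0+\tau s)$ solves
$\dot Y=a\big((\phi_r*\T v)(s,Y)-U(s)\big)$. By Lemma \ref{lem tail},
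$|\dot Y|\le\delta C_0=\frac12$ as long as $|Y|\le3$.
\end{proof}

\section{The Localized Modulus and the General Criterion}\label{sec GC}

In this section $v$ is given by \eqref{resc}. For $V\in\R$ and $r>0$ put
\begin{align*}
b_r(s,x,V)&:=c_0r^{-\alpha}V+\int_{|z|>r}K(z)v(s,x+z)\dd z-U(s),\\
\mathcal L_r(s,x,V)&:=\int_{|z|>r}\big(V-v(s,x+z)\big)k(z)\dd z .
\end{align*}
Both are continuous in $(s,x,V)$, since $v$ is weakly continuous in $L^2$. Fix a
smooth $\psi:\R^d\to[0,5]$ with $\psi=0$ on $B_2$ and $\psi=5$ outside $B_3$. Our
moduli have the form $m(s)+\omega(x-y)$, with a jump $m(s)$ at the origin, and
$\psi$ localizes them.

\begin{proposition}\label{prop GC}
Assume \eqref{control}. Let $\omega\in C^2(\R^d)$ and $m\in C^1([-1,0])$ be
nonnegative, with $m(-1)=5$. Set $\Psi(x,y):=\omega(x-y)+\psi(x)+\psi(y)$. Suppose
that the inequality
\begin{equation}\label{obey}
v^*(s,x)-v_*(s,y)\le m(s)+\Psi(x,y)
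\end{equation}
fails somewhere in $]-1,0[\times B_5\times B_5$. Then there are $s\in]-1,0[$,
$x,y\in B_3$ and $\bar m>m(s)$ such that, with $V_+:=v^*(s,x)$ and
$V_-:=v_*(s,y)$,
\begin{equation}\label{contact}
\begin{gathered}
W:=V_+-V_-=\bar m+\Psi(x,y),\\
v^*(s,x')-v_*(s,y')\le\bar m+\Psi(x',y')\quad\text{for all }x',y'\in B_5,
\end{gathered}
\end{equation}
and
\begin{equation}\label{key}
m'(s)<\liminf_{r\to0}\Big(\nu I_r-a\,b_r^+\cdot\nabla_x\Psi(x,y)
-a\,b_r^-\cdot\nabla_y\Psi(x,y)\Big).
\end{equation}
Here $b_r^+:=b_r(s,x,V_+)$, $b_r^-:=b_r(s,y,V_-)$ and
\[
I_r:=\int_{|z|>r}\big(v(s,x+z)-v(s,y+z)-W\big)k(z)\dd z .
\]
\end{proposition}

The main step is to show that $v$ is a viscosity solution. The reason is that
$\beta>\alpha$: near the origin, the kernel of the dissipation dominates that of
the velocity.

\begin{lemma}\label{lem visc}
For every $P>0$ there are $r_P,C_P>0$, depending also on $a$ and $\nu$, such that
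the following holds. Let $r\le r_P$, let $J\subset]-1,0[$ be a compact interval
with $s_1$ in its interior, and let $Q=J\times\overline{B_{2r}(x_1)}$. Let
$\varphi,\partial_s\varphi,\nabla\varphi,\nabla^2\varphi$ be continuous on $Q$,
with $|\nabla\varphi|+|\nabla^2\varphi|<P$. If $v^*-\varphi$ attains its maximum
over $Q$ at $(s_1,x_1)$, and $V=v^*(s_1,x_1)$, then at $(s_1,x_1,V)$
\[
\partial_s\varphi+a\,b_r\cdot\nabla\varphi+\nu\mathcal L_r\le
e_r:=C_P(r^{1-\alpha}+r^{2-\beta}).
\]
At a minimum of $v_*-\varphi$, with $V=v_*(s_1,x_1)$, the left side is
$\ge-e_r$.
\end{lemma}

\begin{proof}
The second claim is the first one for $-v$ and $-\T$. For the first, add to
$\varphi$ a constant and a small multiple of $|s-s_1|^2+|x-x_1|^2$. We may thus
assume $v^*-\varphi\le0$ on $Q$, with equality exactly at $(s_1,x_1)$. Choose a
smooth $\chi$ with values in $[0,1]$, compactly supported in the interior of
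$J\times B_r(x_1)$, and equal to $1$ near $(s_1,x_1)$. For $\lambda\ge1$ set
\[
f:=v-\varphi,\qquad E:=e^{\lambda f},\qquad Z:=\iint\chi E .
\]
By the definition of $v^*$, $Z\ge c_\epsilon e^{-\epsilon\lambda}$ for every
$\epsilon>0$. By upper semicontinuity, outside any neighborhood of $(s_1,x_1)$
the function $f$ is a.e.\ below a negative constant. Hence $\iint_QE\le2Z$ for
large $\lambda$, and for every continuous function $H$
\begin{equation}\label{laplace}
\frac1Z\iint H(s,x,v(s,x))\,\chi E\longrightarrow H(s_1,x_1,V)
\qquad\text{as }\lambda\to\infty .
\end{equation}

Use $\zeta=\chi e^{-\lambda\varphi}$ in the inequality \eqref{ent} for
\eqref{veq}, and divide by $\lambda$:
\begin{multline}\label{tested}
\iint\chi E\,\partial_s\varphi
+\int\big(a\langle\T v-U,\chi E\nabla\varphi\rangle
+\nu\langle\Lambda^\beta v,\chi E\rangle\big)\dd s\\
\le\frac1\lambda\iint E\,\partial_s\chi
+\frac a\lambda\int\langle\T v-U,E\nabla\chi\rangle\dd s .
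\end{multline}
On the support of the derivatives of $\chi$ we have $f\le-c'<0$, so there
$E=e^{\lambda\min\{f,-c'\}}$. As a function of $f$, this is bounded by
$e^{-c'\lambda}$ and has Lipschitz constant $\lambda e^{-c'\lambda}$. Thus
$\|E\nabla\chi\|_{L^2H^{\beta/2}}=O(\lambda e^{-c'\lambda})$, and the right side of
\eqref{tested} is $o(Z)$.

The left side is the limit, as $\iota\to0$, of the same expression with
$\T_\iota,\Lambda^\beta_\iota$ in place of $\T,\Lambda^\beta$. By \eqref{annulus},
that expression equals
\begin{multline}\label{split}
\iint\chi E\,\big(\partial_s\varphi+a\,b_r(s,x,v)\cdot\nabla\varphi
+\nu\mathcal L_r(s,x,v)\big)\\
-\iint\chi E\int_{\iota<|z|<r}\mathcal K(s,x,z)\,\delta_zv\dd z,
\end{multline}
where $\delta_zv=v(s,x+z)-v(s,x)$ and
\[
\mathcal K(s,x,z):=\nu k(z)-aK(z)\cdot\nabla\varphi(s,x).
\]
Since $|K(z)|\lesssim|z|^{\beta-\alpha}k(z)$, we can choose $r_P$ so that
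$\mathcal K\ge0$ for $|z|\le r_P$.

Write $\delta_zv=\delta_z\varphi+\delta_zf$. As $k$ is even,
$|\int_{\iota<|z|<r}\mathcal K\,\delta_z\varphi\dd z|\le e_r$ for a suitable
$C_P$. By convexity $E\,\delta_zf\le\lambda^{-1}\delta_zE$. Since
$\chi\mathcal K\ge0$, a change of variables gives
\begin{multline*}
\iint\chi E\int_{\iota<|z|<r}\mathcal K\,\delta_zf\dd z\\
\le\frac1\lambda\iint_QE\int_{\iota<|z|<r}
\big((\chi\mathcal K)(s,x-z,z)-(\chi\mathcal K)(s,x,z)\big)\dd z .
\end{multline*}
The last inner integral is bounded independently of $\iota$ and $\lambda$,
because $k$ is even, $\chi$ is smooth, $\chi\nabla\varphi$ is Lipschitz in $x$ and
$\alpha<1$. So the first line of \eqref{split} is at most
$e_rZ+O(Z/\lambda)+o(Z)$. Divide by $Z$ and use \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop GC}]
Let $m_\epsilon(s)=m(s)+\epsilon/|s|$. For small $\epsilon>0$ the upper
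semicontinuous function $v^*(s,x)-v_*(s,y)-\Psi(x,y)-m_\epsilon(s)$ is positive
somewhere in $]-1,0[\times B_5\times B_5$. Since $\osc_{B_5}v\le4$, it is negative
if $s$ is near $-1$ or $0$, or if $x$ or $y$ lies outside $B_3$. So it has a
positive maximum at some $(s,x,y)$ with $x,y\in B_3$. This gives \eqref{contact}.

Let $J\subset]-1,0[$ be a compact interval with $s$ in its interior. Let
$(s_j,s_j',x_j,y_j)$ maximize, over
$J\times J\times\overline{B_4}\times\overline{B_4}$, the function
\begin{multline*}
v^*(\tilde s,\tilde x)-v_*(\tilde s',\tilde y)-\Psi(\tilde x,\tilde y)
-m_\epsilon(\tilde s)-j(\tilde s-\tilde s')^2\\
-|\tilde s-s|^2-|\tilde x-x|^2-|\tilde y-y|^2 .
\end{multline*}
Comparing with the value at $(s,s,x,y)$ and using semicontinuity, we find that
$(s_j,s_j',x_j,y_j)\to(s,s,x,y)$, $v^*(s_j,x_j)\to V_+$ and
$v_*(s_j',y_j)\to V_-$ as $j\to\infty$.

Freezing two of the four variables gives a test function for $v^*$ at $(s_j,x_j)$
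and one for $v_*$ at $(s_j',y_j)$. Their first and second space derivatives are
bounded independently of $j$. Apply Lemma \ref{lem visc} to both, with a fixed
small $r$, and subtract. The terms $2j(s_j-s_j')$ cancel, and $j\to\infty$ yields
\[
m_\epsilon'(s)+a\,b_r^+\cdot\nabla_x\Psi+a\,b_r^-\cdot\nabla_y\Psi-\nu I_r\le2e_r .
\]
Since $m_\epsilon'>m'$, letting $r\to0$ proves \eqref{key}.
\end{proof}

We finish with the estimate that lets the dissipation absorb the velocity. It
plays the role of \cite[Lemmas 5.5 and 5.6]{MX1}. In the situation
\eqref{contact}, with $s$ omitted from the notation, the functions
\begin{align*}
f_+(z)&:=\Psi(x+z,y)-\Psi(x,y)-\big(v(x+z)-V_+\big),\\
f_-(z)&:=\Psi(x,y+z)-\Psi(x,y)+\big(v(y+z)-V_-\big)
\end{align*}
are nonnegative a.e.\ in $B_1$. For $0\le r<r'\le1$ define
\[
D(r,r'):=\int_{r<|z|<r'}(f_++f_-)\,k\dd z\ge0 .
\]

\begin{lemma}\label{lem absorb}
In the situation \eqref{contact} we have $I_1\le C_0$ and $|b_1^\pm|\le C_0$. Let
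$0<r<r'\le1$. For $i=1,2$ let $P_i$ bound the derivatives of order $i$ of
$\Psi(\cdot,y)$ on $B_{r'}(x)$ and of $\Psi(x,\cdot)$ on $B_{r'}(y)$. Then
\begin{align}
I_r-I_{r'}&\le-D(r,r')+CP_2\,r'^{\,2-\beta},\label{abs1}\\
|b_r^\pm-b_{r'}^\pm|&\le Cr'^{\,\beta-\alpha}D(r,r')+CP_1\,r'^{\,1-\alpha}.\label{abs2}
\end{align}
\end{lemma}

\begin{proof}
The first claims follow from Lemma \ref{lem tail} and $W>0$. For the others,
express the increments of $v$ through $f_\pm$ and the increments of $\Psi$. Then
\eqref{abs1} follows from Taylor's formula and the evenness of $k$, and
\eqref{abs2} from \eqref{annulus} and $|K(z)|\lesssim|z|^{\beta-\alpha}k(z)$.
\end{proof}

\section{Decay of the oscillation for $\alpha\in[0,1[$ and
$\beta\in]\alpha,\alpha+1[$}\label{sec osc}

The density of energy dissipation
\[
\mathcal D(t,x):=\int_{\R^d}\frac{|\theta(t,x)-\theta(t,y)|^2}{|x-y|^{d+\beta}}\dd y
\]
belongs to $L^1(]0,\infty[\times\R^d)$. Our first application of the criterion
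has no restriction on the size of $AR^{-h}$.

\begin{proposition}\label{prop step}
There is $\delta_1>0$ with the following property. If $z_0$ is
$(R,A)$-controlled, then it is $(R/2,A)$-controlled. If moreover
\begin{equation}\label{small}
\int_{t_0-\tau}^{t_0}\int_{B_{5R}(X(t))}\mathcal D\dd x\dd t\le\delta_1A^2\rho^d,
\end{equation}
then it is $(R/2,2^{-\sigma}A)$-controlled.
\end{proposition}

\begin{proof}
Step 1: a barrier.

Let $\mu\in]0,1[$ and $\Gamma>0$ be fixed below. Let $\bar v(s,x)$ be the average
of $v(s,\cdot)$ over $B_{\mu\bar\rho}(x)$, and set
\[
O(s):=\max_{|x|,|y|\le3}\big(\bar v(s,x)-\bar v(s,y)\big).
\]
This function is continuous and nonnegative on $[-1,0]$. Define $m$ by
\begin{equation}\label{ode}
m'=-\Gamma\big(m-O-\tfrac18\big),\qquad m(-1)=5 .
\end{equation}
We claim that \eqref{obey} holds with $\omega=0$. If not, take $s,x,y$ from
Proposition \ref{prop GC}.

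Let $\vartheta\in]0,1[$ and $r<\vartheta\bar\rho$. Lemma \ref{lem absorb} gives
$I_r\le-D(r,1)+C$. By \eqref{annulus} and $\osc_{B_5}v\le4$ we have
$|b^\pm_{\vartheta\bar\rho}|\lesssim(\vartheta\bar\rho)^{-p}$. So \eqref{abs2} and
\eqref{anu} give
\[
a|b_r^\pm|\lesssim\delta\bar\rho^{\,p}\big((\vartheta\bar\rho)^{\beta-\alpha}D(r,1)
+(\vartheta\bar\rho)^{-p}\big)
\le\vartheta^{\beta-\alpha}\nu D(r,1)+\vartheta^{-p}.
\]
Fix $\vartheta$ so small that the first term is absorbed. Then \eqref{key} yields
\begin{equation}\label{mprime}
m'(s)<-\frac\nu2D(0,1)+C .
\end{equation}

The average of $f_++f_-$ over $B_{\mu\bar\rho}$ is at most
$C(\mu\bar\rho)^\beta D(0,1)$. It is also at least $W-O(s)-C\mu$, and $W>m(s)$.
Since $\nu=\delta\bar\rho^{\,\beta}$, there is $c_*>0$, independent of $\mu$, with
\[
\frac\nu2D(0,1)\ge c_*\mu^{-\beta}\big(m(s)-O(s)-C\mu\big).
\]
Take $\Gamma=c_*\mu^{-\beta}$. Then \eqref{mprime} gives
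$m'<-\Gamma(m-O-C\mu-C\mu^\beta)$ at time $s$. For small $\mu$ this contradicts
\eqref{ode}, and the claim follows.

We fix $\mu$ so small that also $5e^{-\Gamma(1-2^{-\eta})}\le\frac18$. Solving
\eqref{ode}, we get
\begin{equation}\label{oscO}
\osc_{B_2}v(s)\le m(s)\le\frac14+\Gamma\int_{-1}^0O,\qquad s\in[-2^{-\eta},0[ .
\end{equation}

Step 2: the use of \eqref{small}.

Let
$\mathcal E(s)=\iint_{B_5\times B_5}|v(s,x)-v(s,y)|^2|x-y|^{-d-\beta}\dd x\dd y$.
Let $|x|\le3$ and $r\le1$. By Jensen's inequality, the averages of $v(s,\cdot)$
over $B_r(x)$ and $B_{2r}(x)$ differ by at most
$Cr^{(\beta-d)/2}\mathcal E(s)^{1/2}$. The averages over any two balls in $B_5$ of
radius at least $\frac12$ differ by at most $C\mathcal E(s)^{1/2}$. Summing over
dyadic radii, and using $\beta<d$, we obtain
\[
O(s)^2\lesssim(\mu\bar\rho)^{\beta-d}\mathcal E(s).
\]
After rescaling, \eqref{small} implies
$\int_{-1}^0\mathcal E\le\delta_1\delta^{-1}\bar\rho^{\,d-\beta}$. Hence
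$\int_{-1}^0O\lesssim\delta_1^{1/2}$. For small $\delta_1$, \eqref{oscO} becomes
\begin{equation}\label{half}
\osc_{B_2}v(s)\le\tfrac12,\qquad s\in[-2^{-\eta},0[ .
\end{equation}

Step 3: the change of frame.

By Lemma \ref{lem traj}, $|X_{R/2,z_0}-X|\le R/2$ on $[t_0-\tau,t_0]$. So in the
variables \eqref{resc}, the ball of radius $(1+L)R/2$ around $X_{R/2,z_0}(t)$ is
contained in $B_{1+L/2}$.

The time attached to $(R/2,A)$ by \eqref{rhotau} is at most $\tau$. So the first
assertion follows from \eqref{control}.

In passing to $(R/2,2^{-\sigma}A)$, the quotient $R^{1-\eta}/A$ is multiplied by
$2^{-\eta}$. The new time is thus at most
$\max\{2^{-\beta},2^{-\eta\beta/q}\}\tau\le2^{-\eta}\tau$. It remains to see that
$\osc_{B_{1+L/2}}v(s)\le(L/2)^\sigma$ for $s\in]-2^{-\eta},0[$. For $L\ge2$ this
is \eqref{control}, and for $1\le L<2$ it follows from \eqref{half}.
\end{proof}

\section{Partial regularity for $\alpha\in[0,1[$ and
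$\beta\in]\frac d{d+1}(\alpha+1),\alpha+1[$}\label{sec PR}

From now on $\beta>dh$. In particular $\beta>h$, so we can fix
\[
\gamma\in\big]\max\{h,\alpha\},\min\{1,\beta\}\big[ .
\]

\subsection{A local regularity criterion}

We begin with a local version of the H\"older criteria of \cite{CW,MX1}.

\begin{proposition}\label{prop reg}
Let $J\subset]0,\infty[$ be an open interval and $B$ a ball. If
$\theta\in L^\infty(J;C^\gamma(B))$, then every point of $J\times B$ is regular.
\end{proposition}

\begin{proof}
Suppose that $l\ge\gamma$ and $\zeta\theta\in L^\infty\mathcal C^l$ for all
$\zeta\in C_c^\infty(J\times B)$. We show the same with $l+\gamma-h$ in place of
$l$. Iteration then bounds all space derivatives locally, and the equation bounds
their time derivatives.

Take $\zeta'\in C_c^\infty(J\times B)$ equal to $1$ near the support of $\zeta$,
and split $\theta=\zeta'\theta+(1-\zeta')\theta$. Away from the origin, $K$, $k$
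and all their derivatives are square integrable. So the second piece contributes
functions that are smooth in $x$, uniformly in $t$, on the support of $\zeta$.
Hence $\zeta u\in L^\infty\mathcal C^{l-\alpha}$ for every such $\zeta$. Likewise
$[\Lambda^\beta,\zeta]\theta\in L^\infty\mathcal C^{l+1-\beta}$, the commutator
being of order $\beta-1$.

Put $w=\zeta\theta$ and $\tilde u=\zeta'u$. Then $\tilde u$ and
$\dv\tilde u=u\cdot\nabla\zeta'$ belong to $L^\infty\mathcal C^{l-\alpha}$, and
\[
\partial_tw+\dv(\tilde uw)+\Lambda^\beta w=G:=\theta\partial_t\zeta
+\theta\tilde u\cdot\nabla\zeta+[\Lambda^\beta,\zeta]\theta .
\]
So for $j\ge0$
\[
\partial_t\Delta_jw+S_j\tilde u\cdot\nabla\Delta_jw+\Lambda^\beta\Delta_jw=F_j,
\]
where $F_j:=\Delta_jG+S_j\tilde u\cdot\nabla\Delta_jw-\Delta_j\dv(\tilde uw)$. With
$\widetilde\Delta_i=\Delta_{i-1}+\Delta_i+\Delta_{i+1}$, Bony's decomposition reads
\begin{align*}
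\dv(\tilde uw)={}&\sum_iS_{i-1}\tilde u\cdot\nabla\Delta_iw
+\sum_i\Delta_i\tilde u\cdot\nabla S_{i-1}w
+\sum_i\dv(\Delta_i\tilde u\,\widetilde\Delta_iw)\\
&+\sum_i\big(S_{i-1}\dv\tilde u\;\Delta_iw+\Delta_i\dv\tilde u\;S_{i-1}w\big).
\end{align*}
The first sum combines with $S_j\tilde u\cdot\nabla\Delta_jw$ into the usual
commutator. It is $O(2^{j(1+\alpha-\gamma)}2^{-jl})$, since
$\|\nabla S_i\tilde u\|_{L^\infty}=O(2^{i(1+\alpha-\gamma)})$. The other three sums
contribute to $F_j$, respectively,
\[
O\big(2^{-j(l-\alpha)}2^{j(1-\gamma)}\big),\qquad
O\Big(2^j\sum_{i\ge j-3}2^{-i(\gamma-\alpha+l)}\Big),\qquad
O\big(2^{-j(l-\alpha)}\big).
\]
Together with the bounds on $G$, this gives
$\|F_j\|_{L^\infty}=O(2^{j(1+\alpha-\gamma-l)})$.

We now use the frequency localized maximum principle (cf.\ \cite{WZ}). Let $g\ge0$
be a Schwartz function of integral $1$ with spectrum in $B_{1/2}$, and let
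$g_j=2^{jd}g(2^j\cdot)$. Then $k\ge c2^{j\beta}g_j$ and
$\int\Delta_jw(x+z)g_j(z)\dd z=0$. So at a point where
$\pm\Delta_jw=\|\Delta_jw\|_{L^\infty}$ we have
$\pm\Lambda^\beta\Delta_jw\ge c2^{j\beta}\|\Delta_jw\|_{L^\infty}$. As $\Delta_jw$ is
Lipschitz in time with values in every $H^n$, it follows that for a.e.\ $t$
\[
\frac{\mathrm d}{\mathrm dt}\|\Delta_jw\|_{L^\infty}
+c2^{j\beta}\|\Delta_jw\|_{L^\infty}\le\|F_j\|_{L^\infty}.
\]
Since $w$ vanishes at early times,
$\|\Delta_jw\|_{L^\infty}=O(2^{-j(l+\gamma-h)})$, as required.
\end{proof}

The second application of the general criterion is a local form of the eventual
regularization of \cite{Kis,MX1}.

\begin{theorem}\label{thm eps}
There is $\epsilon_*\in]0,1]$ with the following property. If $z_0$ is
$(R,A)$-controlled and $A\le\epsilon_*R^h$, then every $(t,x)$ with
$t_0-\frac\delta2R^\beta<t<t_0$ and $|x-X(t)|<2R$ is regular.
\end{theorem}

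For its proof we take, with $N\ge1$ and $\iota>0$,
\begin{equation}\label{moc}
\omega(w):=N(|w|^2+\iota^2)^{\gamma/2},\qquad
m(s):=20\big(\max\{-s-\tfrac12,0\}\big)^2 .
\end{equation}
In the situation \eqref{contact} put $\xi:=(|x-y|^2+\iota^2)^{1/2}$, so that
\begin{equation}\label{Wxi}
N\xi^\gamma\le W\le4 .
\end{equation}
The next two lemmas are proved in Subsection \ref{subsec tech}. Their constants
do not depend on $N$ or $\iota$.

\begin{lemma}\label{lem diss}
There are $\vartheta\in]0,\frac12[$, $c_1>0$ and $N_0\ge1$ such that, if
$N\ge N_0$, then $\xi\le\frac15$ and for $0<r<\vartheta\xi$
\[
I_r\le-c_1H_r,\qquad\text{where }H_r:=W\xi^{-\beta}+D(r,\vartheta\xi).
\]
\end{lemma}

\begin{lemma}\label{lem drift}
There is $C_1>0$ such that, under the same conditions,
\[
|b_r^+\cdot\nabla_x\Psi(x,y)+b_r^-\cdot\nabla_y\Psi(x,y)|\le C_1NH_r .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm eps}]
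Take $N=\max\{N_0,40/(\delta c_1)\}$ and $\epsilon_*=\min\{1,c_1/(2C_1N)\}$. Then
$\bar\rho=1$, $\tau=\delta R^\beta$, $\nu=\delta$ and $a\le\delta\epsilon_*$.
Suppose that \eqref{obey} fails for \eqref{moc}. Since $\gamma<\beta$, we have
$H_r\ge N\xi^{\gamma-\beta}\ge N$. So \eqref{key} and the two lemmas give
\[
-20\le m'(s)<-\tfrac12\delta c_1N\le-20,
\]
which is absurd. Thus \eqref{obey} holds for all $\iota>0$, and
\[
v^*(s,x)-v_*(s,y)\le N|x-y|^\gamma,\qquad s\in]-\tfrac12,0[,\ x,y\in B_2 .
\]
Proposition \ref{prop reg} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

In this subsection the constants may also depend on $\theta$ and $t_*$. Let
$h':=h+\eta=1-q$, and take $\eta$ so small that $\beta>dh'$. Set
\[
A_0:=1+2\|\theta\|_{L^\infty([t_*,\infty[\times\R^d)},\qquad
\kappa:=\min\Big\{\frac{\beta-2h'}{1+p},\frac{\beta-dh'}{\beta}\Big\}>0 .
\]
The kernel of $\phi_R*\T$ is $O((R+|z|)^{-d-\alpha})$. We use the $L^\infty$ bound
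on $\theta$ for $|z|\le1$ and the $L^2$ bound for $|z|>1$. This gives $C_2\ge1$
such that
\begin{equation}\label{speed}
|\phi_R*u|\le C_2R^{-p}\qquad\text{for }t\ge t_*,\ R\le1 .
\end{equation}

Call $(R,A)$ admissible if $R\le R_0$ and $\epsilon_*R^h<A\le A_0$. Let $F(R,A)$ be
the set of $(R,A)$-controlled points at which \eqref{small} fails. We write
$|\cdot|$ for outer Lebesgue measure and $\Pi_\ell:=]0,\ell[\times B_\ell$.

We shall use twice the following packing fact. If $F+\Pi_\ell\subset G$, then $F$
is covered by at most $C\ell^{-d-1}|G|$ closed balls of radius $3\ell$. Indeed, the
translates of $\Pi_\ell$ by the points of a maximal $3\ell$-separated subset of $F$
are disjoint subsets of $G$.

\begin{lemma}\label{lem count}
Let $(R,A)$ be admissible and $\ell:=\min\{\tau,R^{1+p}\}/(4C_2)$. Then
$|F(R,A)|\lesssim\rho^{\beta-dh'}$, and $F(R,A)$ is covered by at most
$C\ell^{\kappa-d-1}$ closed balls of radius $3\ell$.
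\end{lemma}

\begin{proof}
Let $G$ be the set of $z'=(t',x')$, $t'\ge2t_*$, such that
\[
\int_{t'-2\tau}^{t'}\int_{B_{6R}(X_{R,z'}(t))}\mathcal D\dd x\dd t>\delta_1A^2\rho^d .
\]
The flow of $\phi_R*u$ preserves measure. By Fubini's theorem, the integral of the
left side in $z'$ is therefore at most $2\tau|B_{6R}|\,\|\mathcal D\|_{L^1}$. Hence
\begin{equation}\label{volG}
|G|\lesssim R^d\rho^{\beta-d}A^{-2}.
\end{equation}
Let $z_0\in F(R,A)$ and $z'\in z_0+\Pi_\ell$. By \eqref{speed},
$|X_{R,z'}(t_0)-x_0|\le R/2$. By Lemma \ref{lem traj},
$|X_{R,z'}-X_{R,z_0}|\le R$ on $[t_0-\tau,t_0]$. So $z'\in G$. Thus
$F(R,A)+\Pi_\ell\subset G$, and in particular $|F(R,A)|\le|G|$.

Next, $R/A\lesssim\rho^q$. This follows from \eqref{rhotau} if $\rho<R$, and from
$A>\epsilon_*R^h$ if $\rho=R$. Since $A\le A_0$, we also get
$R^{1/q}\lesssim\rho\le R$. Inserting $R/A\lesssim\rho^q$ in \eqref{volG}, either
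$d$ times or twice, we find
\[
|G|\lesssim A^{d-2}\rho^{\beta-dh'}\lesssim\rho^{\beta-dh'}\lesssim\tau^\kappa,
\qquad |G|\lesssim R^{d-2}\rho^{2q+\beta-d}.
\]
If $2q+\beta-d\ge0$, the second bound is $\lesssim R^{\beta-2h'}$. Otherwise it is
$\lesssim R^{(\beta-dh')/q}$, and $q(1+p)\le q+p=\beta$. In both cases
$|G|\lesssim R^{(1+p)\kappa}$. Therefore $|G|\lesssim\ell^\kappa$, and the packing
fact applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Step 1: a stopping procedure.

Every $z_0$ with $t_0\ge2t_*$ is $(R_0,A_0)$-controlled. Let $R_i=2^{-i}R_0$, and
define amplitudes $A_i$, depending on $z_0$, as follows. If
$A_i\le\epsilon_*R_i^h$, we stop at step $i$. Otherwise $(R_i,A_i)$ is admissible,
and we put
\[
A_{i+1}=\begin{cases}A_i,&\text{if }z_0\in F(R_i,A_i),\\
2^{-\sigma}A_i,&\text{if }z_0\notin F(R_i,A_i).\end{cases}
\]
By Proposition \ref{prop step}, $z_0$ is $(R_i,A_i)$-controlled at each step.

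Let $\mathcal B_n$ be the set of points that do not stop at any step $i\le n$. Let
$n$ be large and $z_0\in\mathcal B_n$. The first alternative occurs for some $i<n$;
otherwise $A_n=(R_n/R_0)^\sigma A_0\le\epsilon_*R_n^h$, because $\sigma>h$. Take
the last such $i$. Then
\[
\epsilon_*R_n^h<A_n=2^\sigma(R_n/R_i)^\sigma A_i .
\]
So the length $\rho$ attached to $(R_i,A_i)$ satisfies
$\rho^q\le R_i^\sigma/A_i\lesssim R_n^{\sigma-h}=R_n^{q-\eta}$. There are at most
$n^2$ possible pairs $(R_i,A_i)$ with $i<n$. We have thus found a family
$\mathcal P_n$ of at most $n^2$ admissible pairs such that
\begin{equation}\label{Bn}
\mathcal B_n\subset\bigcup_{(R,A)\in\mathcal P_n}F(R,A),\qquad
\rho\lesssim R_n^{1-\eta/q}\ \text{ for all }(R,A)\in\mathcal P_n .
\end{equation}

Step 2: singular points.

Let $\mathcal S_*=\mathcal S\cap\{t\ge2t_*\}$ and $r_n=\delta R_n^{1+p}/(4C_2)$. We
claim that
\begin{equation}\label{shadow}
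\mathcal S_*+\Pi_{r_n}\subset\mathcal B_n .
\end{equation}
Indeed, let $(t,x)\in\mathcal S_*$, and suppose that $z_0\in(t,x)+\Pi_{r_n}$ stops
at a step $i\le n$. Then $0<t_0-t<\frac\delta2R_i^\beta$, and by \eqref{speed}
\[
|X_{R_i,z_0}(t)-x|\le r_n+C_2R_n^{-p}r_n<R_i .
\]
By Theorem \ref{thm eps} the point $(t,x)$ is regular, a contradiction.

Step 3: the dimensions.

Combine \eqref{Bn}, \eqref{shadow}, Lemma \ref{lem count} and the packing fact. We
see that $\mathcal S_*$ is covered by at most
\[
Cn^2\,r_n^{-d-1}R_n^{(1-\eta/q)(\beta-dh')}
\]
balls of radius $3r_n$. So the closed set $\mathcal S_*$ is compact. Since $r_n$ is
a geometric sequence, its upper box-counting dimension is at most
\[
d+1-\frac{(1-\eta/q)(\beta-dh')}{1+p}.
\]
As $\eta\to0$ this tends to \eqref{dimB}.

By \eqref{shadow}, $\mathcal S_*$ lies in the closure of $\mathcal B_n$. So it is
covered by the finitely many closed balls that Lemma \ref{lem count} provides for
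the pairs in $\mathcal P_n$. For these pairs $\ell\lesssim R_n^{\beta(1-\eta/q)}$.
For any $\epsilon>0$, the sum of the radii raised to the power
$d+1-\kappa+\epsilon$ is at most $Cn^2R_n^{\epsilon\beta(1-\eta/q)}$, which tends
to $0$. Hence $\dim_H\mathcal S_*\le d+1-\kappa$. Letting $\eta\to0$ and then
$t_*\to0$, we obtain
\[
\dim_H\mathcal S\le d+\max\Big\{\frac{3h}{\alpha+1},\frac{dh}\beta\Big\}.
\]
If $d=2$ the first term is the larger one, because $\beta>\frac23(\alpha+1)$. If
$d\ge3$ the second is, because $\beta<\alpha+1$. This is \eqref{dimH}.
\end{proof}

\subsection{Proof of two technical Lemmas}\label{subsec tech}

We are in the situation \eqref{contact} with the modulus \eqref{moc}, and we omit
the time $s$. By \eqref{Wxi}, $\xi\le\frac15$ if $N_0$ is large. For
$r'=\vartheta\xi\le\xi/2$, Lemma \ref{lem absorb} applies with
\begin{equation}\label{Pi}
P_i\lesssim N\xi^{\gamma-i}\le W\xi^{-i},\qquad i=1,2 .
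\end{equation}

\begin{proof}[Proof of Lemma \ref{lem diss}]
Let $w=x-y$ and $\mathcal J(z,z'):=v(x+z)-v(y+z')-W$. By \eqref{contact}, for
$z,z'\in B_1$ outside a null set,
\begin{equation}\label{J}
\mathcal J(z,z')\le\Psi(x+z,y+z')-\Psi(x,y).
\end{equation}
By Lemma \ref{lem absorb} and \eqref{Pi},
\begin{equation}\label{Ir}
I_r\le-D(r,\vartheta\xi)+C\vartheta^{2-\beta}W\xi^{-\beta}+C_0
+\int_{\vartheta\xi<|z|<1}\mathcal J(z,z)k(z)\dd z .
\end{equation}
Let $B'=B_\xi(3\xi e_1)$. Both $B'$ and $B'+w$ lie in $\{\xi<|z|<5\xi\}$. Put
$k_0=\frac12k(5\xi e_1)$, so that $k_0|B'|=c\,\xi^{-\beta}$ and
\[
\tilde k:=k\,\mathbf 1_{\{\vartheta\xi<|z|<1\}}
-k_0(\mathbf 1_{B'}+\mathbf 1_{B'+w})\ge0 .
\]
When $z'=z$, the right side of \eqref{J} contains only increments of $\psi$. Since
$k$ is even, we get
\[
\int\mathcal J(z,z)\tilde k(z)\dd z\le C(1+\xi^{1-\beta}).
\]
In the remaining part we regroup the terms:
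\[
\int_{B'}\big(\mathcal J(z,z)+\mathcal J(z+w,z+w)\big)\dd z
=\int_{B'}\big(\mathcal J(z,z+w)+\mathcal J(z+w,z)\big)\dd z .
\]
Here $\mathcal J(z,z+w)=-W$, because $y+w=x$. Also $\omega(2w)\le2^\gamma\omega(w)$
and $\omega(w)\le W$, so \eqref{J} gives
\[
\mathcal J(z+w,z)\le\omega(2w)-\omega(w)+C\xi\le(2^\gamma-1)W+C\xi .
\]
Thus the integral in \eqref{Ir} is at most
$-c(2-2^\gamma)W\xi^{-\beta}+C(1+\xi^{1-\beta})$. Finally
$1+\xi^{1-\beta}\le2\xi^{\gamma-\beta}\le2N^{-1}W\xi^{-\beta}$. Therefore
\[
I_r\le-D(r,\vartheta\xi)
-\big(c(2-2^\gamma)-C\vartheta^{2-\beta}-CN^{-1}\big)W\xi^{-\beta},
\]
with $c,C$ independent of $\vartheta$. It suffices to take $\vartheta$ small and
$N_0$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem drift}]
Now $\vartheta$ is fixed. Apply \eqref{contact} to the pairs $(x',x)$ and $(x,x')$.
Since $\bar m+N\iota^\gamma+2\psi(x)\le2W$, we get for a.e.\ $x'\in B_1(x)$
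\begin{equation}\label{near}
|v(x')-V_+|\le2W+N|x'-x|^\gamma+C|x'-x|
\lesssim W\Big(1+\frac{|x'-x|}\xi\Big)^\gamma .
\end{equation}
The same holds with $y,V_-$ in place of $x,V_+$. Recall that $\gamma<\beta$,
$\alpha<\beta$ and $W\xi^{-\beta}\ge1$. So \eqref{annulus} and $|b_1^\pm|\le C_0$
give
\begin{equation}\label{b1}
|b^\pm_{\vartheta\xi}|\lesssim1+W\int_{\vartheta\xi<|z|<1}
\Big(\frac{|z|}\xi\Big)^\beta\frac{\mathrm dz}{|z|^{d+\alpha}}\lesssim W\xi^{-\beta}.
\end{equation}

To estimate the difference, let $\tilde K=K\mathbf 1_{\{|z|>\vartheta\xi\}}$ and
$g(x')=\tilde K(x'-x)-\tilde K(x'-y)$. Then
$|g(x')|\lesssim\xi(\xi+|x'-x|)^{-d-1-\alpha}$. Moreover $\int g=0$, since
$\int_{B_L}g=O(L^{-1-\alpha})$ as $L\to\infty$. Hence
\[
b^+_{\vartheta\xi}-b^-_{\vartheta\xi}
=c_0(\vartheta\xi)^{-\alpha}W+\int g(x')\big(v(x')-V_+\big)\dd x' .
\]
We use \eqref{near} on $B_1(x)$ and \eqref{control} outside it. As $\gamma<1$ and
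$\sigma<1$,
\begin{equation}\label{b2}
|b^+_{\vartheta\xi}-b^-_{\vartheta\xi}|\lesssim W\xi^{-\alpha}+\xi\lesssim W\xi^{-\alpha}.
\end{equation}

For the singular part, \eqref{abs2} and \eqref{Pi} give
$|b_r^\pm-b^\pm_{\vartheta\xi}|\lesssim\xi^{\beta-\alpha}H_r$. With \eqref{b1} and
\eqref{b2}, this shows that
\[
|b_r^\pm|\lesssim H_r,\qquad|b_r^+-b_r^-|\lesssim\xi^{\beta-\alpha}H_r .
\]
The quantity to be estimated is
\[
(b_r^+-b_r^-)\cdot\nabla\omega(x-y)+b_r^+\cdot\nabla\psi(x)+b_r^-\cdot\nabla\psi(y).
\]
Since $|\nabla\omega(x-y)|\le N\xi^{\gamma-1}$, it is bounded by
$C(N\xi^{\gamma-h}+1)H_r$. We conclude because $\gamma>h$.
\end{proof}

\section{Appendix}

\subsection{Existence of suitable weak solutions for $\alpha\in[0,1[$ and
$\beta\in]\alpha,\alpha+1[$}

\begin{proposition}\label{prop exist}
Let $\alpha\in[0,1[$, $\beta\in]\alpha,\alpha+1[$ and $\theta_0\in L^2(\R^d)$. Then
\eqref{AS} has a suitable weak solution with $\theta(0)=\theta_0$ and
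\[
\|\theta(t)\|_{L^2}^2+2\int_0^t\|\Lambda^{\beta/2}\theta\|_{L^2}^2\dd t'
\le\|\theta_0\|_{L^2}^2,\qquad t>0 .
\]
\end{proposition}

\begin{proof}
We approximate \eqref{AS} by
\[
\partial_t\theta^\epsilon+u^\epsilon\cdot\nabla\theta^\epsilon
+\Lambda^\beta\theta^\epsilon=\epsilon\Delta\theta^\epsilon,\qquad
u^\epsilon=\phi_\epsilon*\T\theta^\epsilon,\qquad
\theta^\epsilon(0)=\phi_\epsilon*\theta_0 .
\]
The solution satisfies the energy inequality. For fixed $\epsilon$ this bounds all
space derivatives of $u^\epsilon$, so $\theta^\epsilon$ is global and lies in every
$H^n$.

Let $M=\|\theta^\epsilon(t)\|_{L^\infty}$. At a point where $\pm\theta^\epsilon=M$ we
have, for all $r>0$,
\[
\pm\Lambda^\beta\theta^\epsilon\ge\pm\Lambda_r^\beta\theta^\epsilon
\ge cMr^{-\beta}-C\|\theta_0\|_{L^2}r^{-\beta-d/2}.
\]
Optimizing in $r$, as in \cite{CC}, gives
$M'\le-cM^{1+2\beta/d}\|\theta_0\|_{L^2}^{-2\beta/d}$. Therefore
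$\|\theta^\epsilon(t)\|_{L^\infty}\lesssim t^{-d/(2\beta)}\|\theta_0\|_{L^2}$.

The operator $\T$ maps $H^{\alpha/2}$ to $H^{-\alpha/2}$. So for large $n$
\[
\|\dv(u^\epsilon\theta^\epsilon)\|_{H^{-n}}\lesssim\|\theta^\epsilon\|_{H^{\alpha/2}}^2
\lesssim\|\theta_0\|_{L^2}^{2-2\alpha/\beta}\|\theta^\epsilon\|_{H^{\beta/2}}^{2\alpha/\beta}.
\]
As $\alpha<\beta$, $\partial_t\theta^\epsilon$ is bounded in
$L^r_{\rm loc}([0,\infty[;H^{-n})$ for some $r>1$. By the Arzel\`a--Ascoli and
Aubin--Lions theorems, a subsequence converges to some $\theta$ weakly in $L^2$,
locally uniformly in time, and also strongly in $L^2_{\rm loc}$ and a.e. The limit
inherits the initial datum, the energy inequality and the $L^\infty$ bound.

Let $\zeta$ be a test function. Then $\theta^\epsilon\nabla\zeta$ and
$e^{\lambda\theta^\epsilon}\nabla\zeta$ are bounded in $L^2H^{\beta/2}$ and converge in
$L^2L^2$, hence in $L^2H^{\alpha/2}$. Since $u^\epsilon\rightharpoonup u$ in
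$L^2_{\rm loc}H^{-\alpha/2}$, the transport terms converge. In particular $\theta$ is
a weak solution.

Finally,
$\lambda e^{\lambda\theta^\epsilon}\Delta\theta^\epsilon\le\Delta e^{\lambda\theta^\epsilon}$,
so $(\theta^\epsilon,u^\epsilon)$ satisfies \eqref{ent} up to an error $O(\epsilon)$.
For $f\in H^{\beta/2}\cap L^\infty$, truncating $k$ and passing to the limit gives
\begin{multline*}
\lambda\langle\Lambda^\beta f,e^{\lambda f}\zeta\rangle
=\int e^{\lambda f}\Lambda^\beta\zeta\dd x\\
+\iint\zeta(x)e^{\lambda f(x)}\,\Phi\big(\lambda(f(y)-f(x))\big)k(x-y)\dd x\dd y,
\end{multline*}
where $\Phi(r)=e^r-1-r\ge0$. Take $f=\theta^\epsilon(t)$ and $\zeta\ge0$, and
integrate in time. The first term converges by dominated convergence, and the second
is lower semicontinuous by Fatou's lemma. This proves \eqref{ent}.
\end{proof}

\end{document}
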